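\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\wgld}{wgld}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\rH}{\widetilde H}

\title{The weak global dimension of weak crossed-product orders\\ over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a valuation ring, of any rank, of a field $F$, and let $S$ be its integral closure in a finite Galois extension $K$. A two-cocycle $f$ whose values are non-zero elements of $S$ defines a crossed-product order $A_f$. For $K/F$ tamely ramified and defectless, Kauta proved that $A_f$ has weak global dimension one exactly when the values of $f$ are square-free. We compute the weak global dimension of $A_f$ for all $V$, $K/F$ and $f$. If an explicit condition on the ramification groups holds, it is given by the homology of the intervals of a periodic poset built from $f$. Otherwise it is infinite. When $S$ has at most two maximal ideals, we turn this into a criterion on the values of $f$.
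\end{abstract}

\section{Introduction}

The orders studied here were introduced by Haile \cite{H} over a discrete valuation ring (DVR), and were carried over to valuation rings of arbitrary rank by Kauta. The main result of Kauta's paper \cite[Theorems 2.6(5) and 3.4]{K} extends theorems of Haile and of Wilson \cite{CW}. It says that, in a tamely ramified and defectless extension, such an order is semihereditary if and only if no value of its cocycle lies in the square of a maximal ideal. These orders are coherent, so this is a criterion for the weak global dimension to be one. We determine that dimension in every case, with no assumption on the valuation ring, the extension or the cocycle.

For a ring $R$ we write $J(R)$ for the Jacobson radical, $\overline R$ for $R/J(R)$, and $\wgld R$ for the weak global dimension. The flat dimension of a module is denoted by $\fd$. Throughout, $V\neq F$ is a valuation ring of a field $F$, the extension $K/F$ is finite Galois with group $G$, and $S$ is the integral closure of $V$ in $K$. Given a normalized two-cocycle $f:G\times G\to S\setminus\{0\}$, put
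\[
A_f=\bigoplus_{\sigma\in G}Sx_\sigma,\qquad x_\sigma s=\sigma(s)x_\sigma,\qquad x_\sigma x_\tau=f(\sigma,\tau)x_{\sigma\tau}.
\]
The letters $M,N$ denote maximal ideals of $S$, and $r$ is their number. We write $G^Z_M$ and $G^V_M$ for the decomposition and ramification groups of $M$ (see \cite{E}). Thus $G^V_M$ is a $p$-group, where $p$ is the characteristic exponent of $\overline V$, and it is trivial exactly when $K/F$ is tamely ramified and defectless. As in \cite{H,K}, $H_M$ is the subgroup $\{\sigma\in G^Z_M\mid f(\sigma,\sigma^{-1})\notin M\}$.

Our answer has two ingredients. The first is a poset. Put
\[
d_M(\sigma,\tau)=\sup\{j\geq0\mid f(\sigma,\sigma^{-1}\tau)\in M^j\},
\]
and call $f$ \emph{bounded} if all these numbers are finite. If $J(V)$ is not principal, then $M^2=M$, and $f$ is bounded only when its values are units. For bounded $f$, the rule
\[
(a,\sigma)\leq(b,\tau)\iff b-a\geq d_M(\sigma,\tau)
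\]
is a preorder on $\Z\times G$. The associated poset $P(f)$ does not depend on $M$ up to isomorphism. Its elements $(0,\sigma)$ form the graph $\mathrm{Gr}(f^M)$ of \cite{K}. Let
\[
h(f)=\sup\{\,i\mid \rH_{i-2}((y,z);\overline V)\neq0\text{ for some }y<z\text{ in }P(f)\,\}.
\]
Here $\rH$ is the reduced homology of the order complex of the open interval $(y,z)$, so that $\rH_{-1}(\emptyset)\ne0$. For unbounded $f$ we put $h(f)=\infty$.

The second ingredient concerns wild ramification. Let
\[
Q_M=H_M\cap G^V_M,\qquad C_M=\bigoplus_{\sigma\in Q_M}S_Mx_\sigma .
\]
Then $C_M$ is a local ring, and $C_M/MC_M$ is a twisted group algebra of a $p$-group. Consider the following condition.
\begin{quote}
(W) For some $M$, the ring $C_M$ is semihereditary, and $C_N/NC_N$ is a field whenever $N=\sigma^{-1}(M)$ with $f(\sigma,\sigma^{-1})\in M$.
\end{quote}
It holds trivially if $K/F$ is tamely ramified and defectless. In general it can be tested by finite-dimensional linear algebra (Lemma~\ref{test}). Our main result, Theorem~\ref{main}, is the formula
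\[
\wgld A_f=\begin{cases}h(f)&\text{if (W) holds,}\\ \infty&\text{otherwise.}\end{cases}
\]
Since $h(f)=1$ exactly when the values of $f$ are square-free, Kauta's criterion is the tame case of dimension one. We do not treat the results of \cite{K} on extremal and Dubrovin orders.

Section~\ref{prelim} collects the facts we need about $A_f$ and about its subrings with unit cocycles. Heredity of such classical crossed products over a DVR was studied by Harada \cite{Hd} and, in the presence of wild ramification, by Williamson \cite{W} and by Braun, Ginosar and Levy \cite{BGL}.

In Section~\ref{graph} we compute Tor groups of $A_f$ from the intervals of $P(f)$. For incidence algebras, formulas of this kind are due to Cibils \cite{C} and to Igusa and Zacharia \cite{IZ}. If $V$ is a DVR which splits completely in $K$, then the Henselization of $A_f$ is a tiled order. Rump \cite{Ru} described the global dimension of tiled orders through an infinite poset and the residue characteristic, and in that special case our formula is a form of his description. The new difficulties come from decomposition groups, wild ramification, defect and higher rank.

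Section~\ref{finite} contains the main theorem. The necessity of (W) rests on Lenzing's trace argument \cite{L}, which we apply to modules graded by the cosets of $Q_M$. We also show that finite dimension forces $f(\sigma,\tau)\notin M^{|G|}$, and this exponent is best possible. For tiled orders, compare Jategaonkar's finiteness theorem \cite{J}. Finally, we extend theorems of Auslander and Rim \cite{AR} and of Harada \cite{Hd} from dimension one to any finite dimension.

In Section~\ref{two} we show that the dimension is $1$ or $\infty$ when $r=1$, and is $1$, $2$ or $\infty$ when $r=2$. In both cases we say which value occurs directly in terms of $f$. From $r=3$ on, the answer depends on the characteristic of $\overline V$ even for unramified extensions. There we obtain a finite test for each inequality $\wgld A_f\le d$, but no bound on $d$.

\section{Preliminaries and Generalities}\label{prelim}

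Let $V^h$ be the Henselization of $V$. By \cite[Proposition 11]{HMW}, the ring $\cO=S\otimes_VV^h$ is the product of the Henselizations $\cO_M$ of the rings $S_M$. Let $e_M$ be the identity of $\cO_M$, let $\cK_M$ be its field of quotients, and let $\cK=\prod_M\cK_M$. The valuations $v_M$ take values in a common group $\Gamma$, with $v_{\sigma M}(\sigma k)=v_M(k)$. The group $\Gamma$ has a least positive element exactly when $J(V)$ is principal. In that case we identify the subgroup it generates with $\Z$, and we write $J(\cO)=\pi\cO$. Put
\[
A=A_f\otimes_VV^h=\bigoplus_\sigma\cO x_\sigma\ \subseteq\ \Sigma=\bigoplus_\sigma\cK x_\sigma .
\]

\begin{lemma}\label{hensel}
The ring $A$ is coherent and semiperfect. The dimensions $\wgld A_f$ and $\wgld A$ are equal, and they equal the largest flat dimension of a simple right $A$-module. The order $A_f$ is semihereditary if and only if $\wgld A_f=1$.
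\end{lemma}

\begin{proof}
Both $A_f$ and $A$ are free of finite rank, on each side, over a coherent subring, so they are coherent (cf.\ \cite[Lemma 2.1]{K}). Hence they are semihereditary exactly when $\wgld\leq1$. The value $0$ does not occur, as $V\neq F$.

The ring $A$ is a directed union of module-finite $V^h$-algebras, and $A/J(V)A$ is finite-dimensional over $\overline V$. So $A$ is semiperfect. Every finitely presented left $A$-module $Y$ therefore has a minimal resolution by finitely generated projectives, and its $i$th term vanishes if and only if $\Tor_i^A(\overline A,Y)=0$. This gives the description by simple modules.

Faithful flatness gives $\wgld A_f\leq\wgld A$. Conversely, a simple $A$-module $L$ is killed by $J(V)$. So $L\cong L\otimes_VV^h$, and $\fd_AL\leq\fd_{A_f}L$.
\end{proof}

A \emph{monomial} is an element $u=kx_\sigma$ with $0\neq k\in\cK_M$ for some $M$. It lies in $e_M\Sigma e_N$, where $N=\sigma^{-1}M$, and there is a monomial $u^{-1}$ with $uu^{-1}=e_M$ and $u^{-1}u=e_N$. We call $u$ a \emph{unit monomial} if $u$ and $u^{-1}$ both lie in $A$. This means that $v_M(k)=0$ and $f(\sigma,\sigma^{-1})\notin M$. The ideals $M$ and $N$ are then said to be \emph{linked}. Being linked is an equivalence relation.

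The non-unit monomials of $A$ span an ideal $\fJ$, the Henselization of the graded radical of \cite{K}. A product of $|G|$ of them has a subproduct in $J(\cO)$. Hence $\fJ^{|G|}\subseteq J(\cO)A$, and so $\fJ\subseteq J(A)$. Put
\[
A_0=A/\fJ,\qquad B_M=\bigoplus_{\sigma\in H_M}\cO_Mx_\sigma .
\]
Then $e_MA_0e_M=B_M/MB_M$, and $A_0$ is a product of matrix rings over these crossed products, with one factor for each class of linked ideals. A crossed product of a finite group over a field is a Frobenius algebra. Consequently \emph{every simple $A$-module embeds in $A_0$}.

We preorder the monomials in $e_M\Sigma$ by writing $u\leq u'$ when $u'\in uA$. Explicitly,
\begin{equation}\label{order}
kx_\sigma\leq lx_\tau\iff v_M(l)-v_M(k)\geq v_Mf(\sigma,\sigma^{-1}\tau).
\end{equation}
It follows that
\[
\delta_M(\sigma,\tau)=v_Mf(\sigma,\sigma^{-1}\tau)+v_Mf(\tau,\tau^{-1}\sigma)
\]
is a $\Gamma$-valued pseudometric on $G$. The cocycle identity gives
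\begin{equation}\label{delta}
\delta_M(\sigma,\sigma\gamma)=v_{\sigma^{-1}M}f(\gamma,\gamma^{-1}),\qquad
v_Nf(\gamma,\tau)\leq v_Nf(\gamma,\gamma^{-1}).
\end{equation}
So the largest value of $\delta_M$ is the largest valuation, at any maximal ideal, of any value of $f$.

The ring $C_M$ is itself an order of the kind considered here, over the fixed field of $Q_M$. Its Henselization is $C^h_M=\bigoplus_{\sigma\in Q_M}\cO_Mx_\sigma$. By Lemma~\ref{hensel}, one of the two is semihereditary if and only if the other is. The arguments in the next lemma are standard for crossed products (cf.\ \cite{ARo}).

\begin{lemma}\label{sub}
\begin{enumerate}
\item If $\wgld A<\infty$, then $C_M$ is semihereditary for every $M$.
\item If $C_M$ is semihereditary, then $\wgld B_M\le1$.
\item If $C_M/MC_M$ is a field, then $B_M/MB_M$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C^h_M$ and $B=B_M$.

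(1) The right $C$-module $Ae_M$ is free, and $C$ is a bimodule summand of $e_MAe_M$. Let $Y$ be a right $C$-module. Multiplying a flat resolution of $Y\otimes_Ce_MA$ by $e_M$ gives a flat resolution of a module which has $Y$ as a summand. Hence $d=\wgld C$ is finite. The map $y\mapsto\sum_{q\in Q_M}yx_q^{-1}\otimes x_q$ embeds $Y$ in $Y\otimes_{\cO_M}C$, which has flat dimension at most one. Since $\Tor^C_d$ is left exact, $d\leq1$.

(2), (3) The extension $K^{Q_M}/K^{H_M}$ has trivial ramification group at $M$. A tamely ramified and defectless Galois extension contains an integral element of trace one \cite[Corollary 1]{K3}. Let $s\in S_M\cap K^{Q_M}$ be such an element. It commutes with $C$. For a right $B$-module $Y$, the map
\[
y\mapsto\sum_{\sigma\in Q_M\backslash H_M}yx_\sigma^{-1}s\otimes x_\sigma
\]
is a $B$-linear splitting of $Y\otimes_CB\to Y$. Both assertions follow.
\end{proof}

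The next lemma makes (W) explicit. Write $k=\overline{S_M}$, and for $q\in Q_M$ put
\[
\chi(q)=\Big(\prod_{q'\in Q_M}\overline{f(q,q')}\Big)^{1/|Q_M|}
\]
in the perfect closure of $k$.

\begin{lemma}\label{test}
The ring $C_M$ is local, and its radical $J$ is the kernel of the map $sx_q\mapsto\overline s\,\chi(q)$ onto the field $E=k(\chi(Q_M))$. Moreover:
\begin{enumerate}
\item $C_M/MC_M$ is a field if and only if $[E:k]=|Q_M|$.
\item If $J(V)$ is not principal, then $C_M$ is semihereditary if and only if $[E:k]=|Q_M|$.
\item If $J(V)$ is principal, then $C_M$ is semihereditary if and only if $\dim_EJ/J^2=1$. This depends only on $C_M/M^2C_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q_M$ acts trivially on $k$, and the cocycle identity gives $\chi(q)\chi(q')=\overline{f(q,q')}\chi(qq')$. So $C_M/MC_M$ becomes the group algebra of a $p$-group over the perfect closure of $k$. This proves the first assertion and (1).

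In the non-principal case, \cite[Theorem 2.6(2)]{K} says that a crossed-product order is semihereditary exactly when its radical is generated by the radical of its centre. For $C_M$ this means $J=MC_M$, which gives (2).

In the principal case $J$ is finitely presented. By \cite[Lemma 2.1]{K}, $C_M$ is semihereditary exactly when $J$ is flat. As $C_M$ is a local order, this means that $J$ is principal. Nakayama's lemma gives (3).
\end{proof}

\section{The intervals of the poset of a cocycle}\label{graph}

In this section $J(V)$ is principal and $f$ is bounded, so that all the $v_Mf(\sigma,\tau)$ are integers. We only use monomials $kx_\sigma$ with $v_M(k)\in\Z$. By \eqref{order}, $P=P(f)$ is the poset of classes $[u]$ of such monomials in $e_M\Sigma$. Left multiplication by a monomial in $e_N\Sigma e_M$ identifies this poset with the one built from $N$. In particular, every interval of $P$ is isomorphic to one which starts at $[e_N]$ for some $N$.

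For $k\in\cK_M$ define the \emph{weight}
\[
w(kx_\sigma)=v_M(k)+\omega_M(\sigma),\qquad \omega_M(\sigma)=\frac1{|G|}\sum_{\tau\in G}v_Mf(\sigma,\tau).
\]
Averaging the cocycle identity over its last variable shows that $w(uu')=w(u)+w(u')$ whenever $uu'\neq0$. A monomial of $A$ has weight $\geq0$, with equality exactly for unit monomials. Hence $w$ is strictly increasing on $P$, and all intervals are finite. Let $m$ be the maximum of $1$ and all the $v_Mf(\sigma,\tau)$.

\begin{proposition}\label{tor}
Let $o=[e_M]$. For each $z>o$ choose a representative $u_z\in e_M\Sigma e_{N(z)}$. Then for every left $A_0$-module $L$ and every $i\geq1$,
\[
\Tor_i^A(e_MA_0,L)\cong\bigoplus_{z>o}\rH_{i-2}\big((o,z);e_{N(z)}L\big).
\]
Further, $\rH_{i-2}((o,z);\overline V)=0$ if $w(z)>im$.
\end{proposition}

\begin{proof}
Let $\cO'=\bigoplus_{j\geq0}J(\cO)^j/J(\cO)^{j+1}$. The leading forms of the values of $f$, taken in each component, form a cocycle with values in $\cO'$. Let $A'=\bigoplus_\sigma\cO'x_\sigma$ be the resulting ring. It is graded by $w$, and its part of weight zero is $A_0$. Let $\fJ'$ be its part of positive weight. We write $\pi$ also for the leading form of $\pi$.

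The rings $A/A\pi$ and $A'/A'\pi$ are canonically the same ring $R$. Likewise $e_M\fJ/e_M\fJ\pi$ and $e_M\fJ'/e_M\fJ'\pi$ are the same right $R$-module $X$. Indeed, both are sums of lines indexed by $G$, and the action of $R$ on these lines involves only leading forms. The element $\pi$ is normal and regular, acts injectively on $e_M\fJ$, and kills $L$. So
\[
\Tor_i^A(e_MA_0,L)\cong\Tor_{i-1}^A(e_M\fJ,L)\cong\Tor_{i-1}^R(X,L).
\]
The same holds with $A'$ in place of $A$. We may therefore compute over $A'$.

We have $e_M\fJ'=\bigoplus_{z>o}u_zA_0$, with $u_zA_0\cong e_{N(z)}A_0$. Thus $\fJ'$ is projective as a right $A_0$-module, and by symmetry as a left one. The Tor groups are then the homology of the normalized bar complex, whose $i$th term is
\[
e_M\fJ'\otimes_{A_0}\cdots\otimes_{A_0}\fJ'\otimes_{A_0}L\qquad(i\text{ factors }\fJ').
\]
Recording the classes of the partial products decomposes this term into summands indexed by the chains $o<z_1<\dots<z_i=z$. Multiplication identifies each summand with $u_zA_0\otimes_{A_0}L\cong e_{N(z)}L$. Under these identifications, the differential is the alternating sum of the maps which omit one of $z_1,\dots,z_{i-1}$. This proves the formula.

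For the last assertion take $L=A_0$. The weights of $R$ and of $X$ lie in $[0,m]$. So $X$ has a graded projective resolution whose $j$th term is generated in weights $\leq(j+1)m$. Hence $\Tor^R_{i-1}(X,A_0)$ vanishes in weights above $im$, whereas the summand indexed by $z$ has weight $w(z)$.
\end{proof}

\begin{corollary}\label{fd}
We have $\fd_AA_0=h(f)$. For $d\geq1$, we have $h(f)\leq d$ if and only if $\rH_{d-1}((y,z);\overline V)=0$ whenever $y<z$ and $w(z)-w(y)\leq(d+1)m$. If $h(f)<\infty$, then for each $y$ all but finitely many intervals $(y,z)$ are acyclic over $\overline V$.
\end{corollary}

\begin{proof}
The module $A_0$ is finitely presented. So $\fd A_0\leq d$ if and only if $\Tor^A_{d+1}(A_0,\overline A)=0$. Apply the proposition with $L=\overline A$, noting that every $e_N\overline A$ is a non-zero vector space over $\overline V$.
\end{proof}

\begin{lemma}\label{chain}
The following are equivalent:
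\begin{enumerate}
\item $h(f)=1$.
\item $P$ is a chain.
\item $f(\sigma,\tau)\notin N^2$ for all $\sigma,\tau$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $(a,\sigma)$ and $(b,\tau)$ are incomparable exactly when $-d_M(\tau,\sigma)<b-a<d_M(\sigma,\tau)$. So $P$ is a chain exactly when $\delta_M\leq1$, and this is (3) by \eqref{delta}. The open intervals of a chain are empty or contractible, so (2) implies (1).

Suppose $P$ is not a chain. A maximal common lower bound $y$ of two incomparable elements has at least two covers. Choose $z$ minimal among the elements lying above two distinct covers of $y$. Every element of $(y,z)$ lies above exactly one cover of $y$. So $(y,z)$ is disconnected, and $h(f)\geq2$.
\end{proof}

The monomials in $e_M\Sigma e_M$, modulo the units of $\cO_M$, form a group $\widetilde G_M$, which is an extension of $G^Z_M$ by $\Z$. It acts on $P$ by left multiplication, and $w(gz)=w(g)+w(z)$. Its orbits are the sets $O_N$ of classes of monomials in $e_M\Sigma e_N$. Two of these coincide exactly when the corresponding ideals are linked.

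Let $\Pi$ be a subgroup of $\widetilde G_M$ containing $\Z$. Write $w(\Pi)=\frac1n\Z$, and let $\Pi_0$ be the kernel of $w$ on $\Pi$, a finite group. Let $y_1,\dots,y_s$ represent the $\Pi$-orbits on $P$, and put $\deg(gy_j)=nw(g)\in\Z$ for $g\in\Pi$. The elements of $\Pi y_j$ of any given degree form a $\Pi_0$-orbit, of size $n_j=|\Pi_0y_j|$. Set
\[
\zeta_{ij}=\sum_{z\in\Pi y_j,\ z\geq y_i}t^{\deg z}\ \in\Z((t)).
\]
The following is a variant of the graded Cartan determinant argument of \cite{GW}.

\begin{proposition}\label{det}
If $h(f)<\infty$, then $\det(\zeta_{ij})=1/(1-t)$ and $\gcd(n_1,\dots,n_s)=1$.
\end{proposition}

\begin{proof}
Let $\mu$ be the M\"obius function of $P$. The inverse of the matrix $\zeta=(\zeta_{ij})$ has entries $\sum_z\mu(y_i,z)t^{\deg z}$, with the same range of summation. For $y<z$, the number $\mu(y,z)$ is the reduced Euler characteristic of $(y,z)$. So these entries are Laurent polynomials, by Corollary~\ref{fd}. Conjugating $\zeta$ by the diagonal matrix with entries $t^{nw(y_i)}$ gives the identity matrix plus terms with positive exponents. Hence $\det\zeta\in1+t\Z[[t]]$ and $\det\zeta^{-1}\in1+t\Z[t]$.

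Every element of large enough weight lies above $y_i$. So $\zeta_{ij}-n_j/(1-t)$ is a Laurent polynomial. The matrix with $(i,j)$ entry $n_j$ has rank one. It follows that $\theta=(1-t)\det\zeta$ lies in $1+t\Z[t]$, and that $\theta(1)\in\sum_jn_j\Z$.

Now $\theta\cdot\det\zeta^{-1}=1-t$, so one of the two factors is $1$. If $\det\zeta^{-1}=1$, then the $\zeta_{ij}$ would be Laurent polynomials, which they are not. Hence $\theta=1$.
\end{proof}

\begin{corollary}\label{fixed}
If $h(f)<\infty$, then there is an $M$ such that
\[
Q_M=\{g\in G^V_M\mid\omega_M(g)\in\Z\}.
\]
For this $M$ we have $\sigma Q_{\sigma^{-1}M}\sigma^{-1}\subseteq Q_M$ for all $\sigma\in G$.
\end{corollary}

\begin{proof}
Start with any maximal ideal $M'$, and let $\Pi$ be the inverse image of $G^V_{M'}$ in $\widetilde G_{M'}$. Then $\Pi_0$ is a $p$-group. By Proposition~\ref{det} it fixes a class $[u]$, say with $u\in e_{M'}\Sigma e_M$. Conjugation by a monomial preserves weights, and carries one ramification group to the other. Therefore every monomial $kx_g$ of weight zero, with $k\in\cK_M$ and $g\in G^V_M$, fixes $[e_M]$. In other words, it is a unit monomial. This proves the first assertion.

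If $N=\sigma^{-1}M$ and $q\in Q_N$, then $x_\sigma e_Nx_qx_\sigma^{-1}$ has weight zero. So $\omega_M(\sigma q\sigma^{-1})\in\Z$, and the second assertion follows from the first.
\end{proof}

\section{Orders of finite weak global dimension}\label{finite}

We return to arbitrary $V$ and $f$. Fix $M$ and a subgroup $Q$ of $H_M$. By a \emph{graded module} we mean a right $A$-module $X=\bigoplus_{Q\tau\in Q\backslash G}X_{Q\tau}$ such that $X_{Q\tau}\cO x_\gamma\subseteq X_{Q\tau\gamma}$ and $e_{\tau^{-1}M}$ acts as the identity on $X_{Q\tau}$. Morphisms are required to preserve degrees.

One example is $e_M\Sigma$, with $\cK_Mx_\tau$ in degree $Q\tau$. Its submodules
\[
T_\sigma=e_Mx_\sigma A\qquad(\sigma\in G)
\]
are projective generators, since the morphisms $T_\sigma\to X$ correspond to the elements of $X_{Q\sigma}$. The morphisms $T_\sigma\to T_\tau$ are the left multiplications by those $c\in\bigoplus_{q\in Q}\cK_Mx_q$ for which $cT_\sigma\subseteq T_\tau$. Each of them is a sum of monomials with the same property.

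A \emph{trace} is a family of additive maps $\tr_\sigma$ from the rings $\End(T_\sigma)$ to one abelian group, such that $\tr_\sigma(cc')=\tr_\tau(c'c)$ for all morphisms $c':T_\sigma\to T_\tau$ and $c:T_\tau\to T_\sigma$. The next lemma is Lenzing's argument \cite{L} in this setting.

\begin{lemma}\label{trace}
Suppose $\wgld A<\infty$, and let $\tr$ be a trace. Let $\iota:T_\tau\to T_\sigma$ be injective, and let $c\in\End(T_\sigma)$ and $c'\in\End(T_\tau)$ satisfy $c\iota=\iota c'$. If $c$ acts nilpotently on the cokernel of $\iota$, then $\tr_\sigma(c)=\tr_\tau(c')$.
\end{lemma}

\begin{proof}
By coherence, a graded module which is finitely presented over $A$ has a resolution by finite sums of the $T_\rho$. A high syzygy is finitely presented and flat, hence projective over $A$. The degree-preserving component of a splitting is again a splitting. So this syzygy is a graded summand of a finite sum of the $T_\rho$.

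The usual Hattori--Stallings construction now applies. The trace extends to such summands, and then, by alternating sums over finite resolutions, to endomorphisms of all finitely presented graded modules. The extension is additive on short exact sequences compatible with the endomorphisms.

Let $X$ be the cokernel of $\iota$. The submodules $c^jX$ are finitely presented, and $c$ acts as zero on each $c^jX/c^{j+1}X$. So $c$ has trace zero on $X$, and the lemma follows.
\end{proof}

\begin{proposition}\label{bounded}
If $\wgld A<\infty$, then $f(\sigma,\tau)\notin N^{|G|}$ for all $\sigma,\tau$ and $N$. In particular $f$ is bounded.
\end{proposition}

\begin{proof}
Take $Q=1$. By \eqref{order}, the morphisms $T_\tau\to T_\sigma$ are the $k\in\cK_M$ with $v_M(k)\geq v_Mf(\sigma,\sigma^{-1}\tau)$. Partition $G$ into non-empty sets $G'$ and $G''$. Choose $\sigma\in G'$ and $\tau\in G''$ with $\delta=\delta_M(\sigma,\tau)$ as small as possible. We claim that no $\gamma\in\Gamma$ satisfies $0<\gamma<\delta$.

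Suppose there is one. Replacing it by $\delta-\gamma$ if necessary, we may assume $2\gamma\geq\delta$. Let $I=\{a\in\cO_M\mid v_M(a)\geq\delta\}$. Define $\tr_\rho:\cO_M\to\cO_M/I$ to be reduction for $\rho\in G'$, and zero for $\rho\in G''$. A composite of morphisms which goes from one part to the other and back lies in $I$. So this is a trace.

Let $\iota:T_\tau\to T_\sigma$ have valuation $v_Mf(\sigma,\sigma^{-1}\tau)$, and let $c=c'\in\cO_M$ have valuation $\gamma$. Then $c^2T_\sigma\subseteq\iota T_\tau$. Lemma~\ref{trace} gives $c\in I$, a contradiction.

Now join two elements of $G$ when their distance $\delta_M$ is zero or is the least positive element of $\Gamma$. By the claim, this graph is connected. So $\delta_M=0$ if $J(V)$ is not principal, and $\delta_M\leq|G|-1$ otherwise. Apply \eqref{delta}.
\end{proof}

\begin{proposition}\label{field}
Suppose $\wgld A<\infty$ and $J(V)$ is principal. If $f(\sigma,\sigma^{-1})\in M$ and $\sigma^{-1}Q_M\sigma\subseteq H_{\sigma^{-1}M}$, then $C_M/MC_M$ is a field.
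\end{proposition}

\begin{proof}
By Proposition~\ref{bounded}, $f$ is bounded, so weights are defined. Take $Q=Q_M$. Then $\End(T_1)$ is $C=C_M^h$. Let $\lambda:C\to\overline{S_M}$ send an element to the residue of its coefficient of $x_1$. As $Q$ acts trivially on $\overline{S_M}$, we have $\lambda(cc')=\lambda(c'c)$.

If $f(\rho,\rho^{-1})\notin M$, then $T_\rho=T_1$, and we put $\tr_\rho=\lambda$. For all other $\rho$ put $\tr_\rho=0$. To see that this is a trace, it is enough to show the following: if $c':T_1\to T_\rho$ and $c:T_\rho\to T_1$ are monomials and $f(\rho,\rho^{-1})\in M$, then $cc'\in MC$. If not, the monomial $cc'$ is a unit of $C$, and so $T_\rho=c^{-1}T_1$. Write $c^{-1}=kx_q$. Since $x_q$ is a unit of $C$, we get $T_\rho=kT_1$. Then $k^{-1}x_\rho$ is a unit monomial, contrary to $f(\rho,\rho^{-1})\in M$.

For $q\in Q$, the monomial $x_\sigma^{-1}e_Mx_qx_\sigma$ has weight zero, and it is a multiple of $x_{\sigma^{-1}q\sigma}$ with $\sigma^{-1}q\sigma\in H_{\sigma^{-1}M}$. So it is a unit monomial. Thus $C$ preserves the submodule $T_\sigma$ of $T_1$.

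Let $c\in J(C)$. A power of $c$ lies in $\pi C$, and $\pi^jT_1\subseteq T_\sigma$ for large $j$. So $c$ acts nilpotently on $T_1/T_\sigma$, and Lemma~\ref{trace} gives $\lambda(c)=\tr_\sigma(c)=0$. Applying this to each $cx_q^{-1}$, we see that all the coefficients of $c$ vanish modulo $M$. Hence $J(C)=MC$, and Lemma~\ref{test} finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $V$, $K/F$ and $f$ be arbitrary. If \textup{(W)} holds, then $\wgld A_f=h(f)$. If \textup{(W)} fails, then $\wgld A_f=\infty$. In particular, $\wgld A_f=h(f)$ whenever $K/F$ is tamely ramified and defectless.
\end{theorem}

\begin{proof}
We work with $A$, by Lemma~\ref{hensel}. If $f$ is unbounded, then $\wgld A=\infty=h(f)$ by Proposition~\ref{bounded}. So let $f$ be bounded.

Suppose first that $J(V)$ is not principal. Then $f$ takes unit values, $P(f)=\Z$ and $h(f)=1$. The second clause of (W) is vacuous. If $\wgld A<\infty$, then (W) holds by Lemma~\ref{sub}(1). Conversely, all maximal ideals are linked, so $A$ is Morita equivalent to $e_MAe_M=B_M$. Thus (W) implies $\wgld A=1$, by Lemma~\ref{sub}(2).

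From now on $J(V)$ is principal. Suppose that $d=\wgld A$ is finite. Choose a simple right module $L$ with $\fd L=d$. It embeds in $A_0$, and $\Tor_d^A$ is left exact. So $\fd A_0=d$, and $d=h(f)$ by Corollary~\ref{fd}.

We next check that (W) holds when $d$ is finite. Choose $M$ as in Corollary~\ref{fixed}. The ring $C_M$ is semihereditary by Lemma~\ref{sub}(1). Let $N=\sigma^{-1}M$ with $f(\sigma,\sigma^{-1})\in M$. Then $f(\sigma^{-1},\sigma)\in N$ and $\sigma Q_N\sigma^{-1}\subseteq H_M$. Proposition~\ref{field}, applied to $N$ and $\sigma^{-1}$, shows that $C_N/NC_N$ is a field.

It remains to prove that $\wgld A<\infty$ if $h(f)<\infty$ and (W) holds for some $M$. Call $N$ \emph{good} if $B_N/NB_N$ is semisimple. By (W) and Lemma~\ref{sub}(3), the ideal $\sigma^{-1}M$ is good whenever $f(\sigma,\sigma^{-1})\in M$. In particular, every maximal ideal is good or is linked to $M$.

Let $L$ be a simple right $A$-module. If $Le_N\neq0$ for some good $N$, then $L$ belongs to a semisimple factor of $A_0$. So it is a summand of $A_0$, and $\fd L\leq h(f)$. Otherwise $L$ belongs to the factor of $A_0$ given by the ideals linked to $M$. The left $B_M$-module $e_MA$ is free, and
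\[
X=Le_M\otimes_{B_M}e_MA=\bigoplus_{\sigma\in H_M\backslash G}Le_M\otimes x_\sigma .
\]
Since $\wgld B_M\leq1$ by Lemma~\ref{sub}(2), we have $\fd_AX\leq1$.

Consider the multiplication map $X\to L$. The cosets with $f(\sigma,\sigma^{-1})\notin M$ correspond bijectively to the ideals $N=\sigma^{-1}M$ linked to $M$, and the corresponding summands map isomorphically onto the $Le_N$. The other summands map to zero, because $L\fJ=0$. So the map is onto, and its kernel $X'$ is the sum of those other summands. This kernel has finite length, and $X'e_N\neq0$ only for good $N$. By the previous case, each composition factor of $X'$ has flat dimension at most $h(f)$. Therefore $\fd L\leq h(f)+1$, and $\wgld A<\infty$ by Lemma~\ref{hensel}.
\end{proof}

Each bound on the dimension is now a finite condition.

\begin{corollary}\label{test-d}
\begin{enumerate}
\item Let $J(V)$ be principal and $d\geq1$. Then $\wgld A_f\leq d$ if and only if \textup{(W)} holds, no value of $f$ lies in any $M^{|G|}$, and $\rH_{d-1}((y,z);\overline V)=0$ for all $y<z$ with $w(z)-w(y)\leq(d+1)|G|$.
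\item For any $V$, the order $A_f$ is semihereditary if and only if \textup{(W)} holds and no value of $f$ lies in any $M^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{bounded}, Corollary~\ref{fd} and Lemma~\ref{chain}.
\end{proof}

In the two situations below, a semihereditary $A_f$ is known to force tame ramification. This goes back to \cite{AR} and \cite{Hd} for classical crossed products, and is proved in \cite[\S3]{K} for weak ones. Finite dimension is already enough.

\begin{corollary}
Suppose that $f$ is a coboundary over $K$, or that $V$ is a DVR with perfect residue field. Then $\wgld A_f<\infty$ if and only if $K/F$ is tamely ramified and defectless and $h(f)<\infty$.
\end{corollary}

\begin{proof}
We must show that $\wgld A_f<\infty$ implies $G^V_M=1$. If $J(V)$ is principal, choose $M$ as in Corollary~\ref{fixed}. Otherwise $f$ takes unit values, and $Q_M=G^V_M$ for any $M$. In either case $C_M$ is semihereditary.

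Let $f$ be a coboundary. For $g\in G^V_M$, some $kx_g$ with $k\in K$ has finite order. In the principal case, taking weights in $\Gamma\otimes\mathbb Q$ gives $\omega_M(g)=-v_M(k)\in\Gamma\cap\mathbb Q=\Z$. So $Q_M=G^V_M$ in both cases. A local semihereditary ring is a domain, whereas $C_M$ is an order in a matrix algebra of size $|Q_M|$. Hence $G^V_M=1$.

Now let $V$ be a DVR with perfect residue field, and suppose $g\in G^V_M$ has prime order $p$. The element $x_g^p$ lies in the fixed field of $g$, over which $M$ is totally ramified. So $p$ divides $v_M(x_g^p)=p\,\omega_M(g)$, and $g\in Q_M$. Then $C_M$ is a hereditary classical crossed product in a wildly ramified extension with perfect residue field. This is impossible by \cite[Theorem 2]{Hd}.
\end{proof}

\section{The case when $S$ has at most two maximal ideals}\label{two}

All maximal ideals are linked exactly when $G^Z_M$ has a ``nice'' set of right coset representatives in the sense of \cite{K}. This is automatic if $r=1$.

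\begin{theorem}\label{one}
Suppose that $J(V)$ is not principal, or that all maximal ideals of $S$ are linked. Then $A_f$ is either semihereditary or of infinite weak global dimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, we must show that $h(f)<\infty$ implies $h(f)=1$. This is clear if $J(V)$ is not principal. Otherwise $\Pi=\widetilde G_M$ is transitive on $P$, and Proposition~\ref{det} gives $\zeta_{11}=1/(1-t)$. So there is one element of each degree, and it lies below the next. Thus $P$ is a chain.
\end{proof}

\begin{theorem}\label{twothm}
Suppose $r=2$, and let $D$ be the common decomposition group of the two maximal ideals. Then $\wgld A_f<\infty$ if and only if \textup{(W)} holds and the maximal ideals can be named $M$ and $N$ so that:
\begin{enumerate}
\item $f(\sigma,\sigma^{-1})\notin M^2$ for all $\sigma\in D$;
\item $f(\tau,\tau^{-1})\notin N^2$ for some $\tau\notin D$;
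\item for each $\sigma\in D\setminus H_N$, there is a $\tau\notin D$ with $f(\tau,\tau^{-1}\sigma)\notin N$.
\end{enumerate}
When this happens, $\wgld A_f$ is $1$ if no value of $f$ lies in $M^2\cup N^2$, and is $2$ otherwise.
\end{theorem}

\begin{proof}
By \eqref{delta}, conditions (1) and (2) say that $D$ has diameter at most one for $\delta_M$, and that every element of $G$ is within distance one of $D$. So they imply that $f$ is bounded, which we may therefore assume. If $J(V)$ is not principal, then $f$ takes unit values and (1)--(3) hold. So let $J(V)$ be principal.

Condition (1) says that $O_M$ is a chain. To interpret the others, build $P$ from $N$. The elements of $O_N$ above $(0,1)$ are the $(a,1)$ with $a\geq1$, and the $(a,\sigma)$ with $a\geq0$ and $\sigma\in D\setminus H_N$. Some element of $O_M$ lies weakly between $(0,1)$ and $(a,\sigma)$ if and only if $d_N(\tau,\sigma)\leq a$ for some $\tau\notin D$. Hence (1)--(3) together are equivalent to the following statement.
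\begin{quote}
$(*)$ $O_M$ is a chain, and whenever $y<y'$ in $O_N$, there is a $z\in O_M$ with $y\leq z\leq y'$.
\end{quote}
By Theorem~\ref{main} and Lemma~\ref{chain}, it suffices to show that $(*)$ implies $h(f)\leq2$, and that $h(f)<\infty$ implies $(*)$ for one naming. If $O_M=O_N$, both follow from the proof of Theorem~\ref{one}. So assume that the orbits are distinct.

Suppose $(*)$ holds, and let $I$ be an open interval. Every chain in $I$ with at least two elements lies in the star of an element of $I\cap O_M$. Since $O_M$ is a chain, any intersection of these stars is a cone. By the nerve theorem, their union is empty or contractible. The rest of $I$ consists of isolated points. So $I$ has no homology in positive degrees, and $h(f)\leq2$.

Suppose now that $h(f)<\infty$. Apply Proposition~\ref{det} to $\Pi=\widetilde G_M$, with $s=2$. Write $\zeta_{11}=\sum a_jt^j$ and $\zeta_{22}=\sum b_jt^j$, so that $a_0=b_0=1$ and
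\begin{equation}\label{dettwo}
\zeta_{11}\zeta_{22}-\zeta_{12}\zeta_{21}=1/(1-t).
\end{equation}
The coefficient of $t$ shows that $a_1+b_1\geq1$, say $a_1\geq1$. Then every element of the first orbit lies below an element of that orbit of the next degree. In particular all $a_j\geq1$.

As $n_1$ and $n_2$ are coprime, $\Pi_0$ is transitive on the pairs formed by an element of the first orbit and an element of the second, of prescribed degrees. So comparability between the orbits depends only on the degrees. Together with the previous paragraph, this gives integers $c_1,c_2$ such that
\[
\zeta_{12}=\frac{n_2t^{c_1}}{1-t},\qquad\zeta_{21}=\frac{n_1t^{c_2}}{1-t}.
\]
Here $c=c_1+c_2\geq1$, because weights increase strictly. Two elements of one orbit whose degrees differ by at least $c$ have an element of the other orbit between them. Hence $a_j=n_1$ and $b_j=n_2$ for $j\geq c$.

Now compare coefficients in \eqref{dettwo}. For $0<j<c$ we get $a_j=1$ and $b_j=0$. At $t^c$ we get $n_1+n_2-n_1n_2=1$, so $n_1=1$ or $n_2=1$. If $n_1=1$, then the first orbit is a chain. Distinct comparable elements of the second orbit differ in degree by at least $c$, so $(*)$ holds.

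Finally, let $n_1>1$ and $n_2=1$. If $c\geq2$, the coefficient of $t^{c+1}$ gives $n_1+2-2n_1=1$, which is false. So $c=1$. Then the second orbit is a chain, and $(*)$ holds with the roles of the orbits exchanged.
\end{proof}

We end with examples, all obtained from one construction. Let $J(V)$ be principal and $D=G^Z_M$. Let $d:G\times G\to\Z_{\geq0}$ vanish on the diagonal, satisfy the triangle inequality, and be invariant under simultaneous left multiplication by $D$. The maximal ideals of $S$ are principal, so we can choose $c_\sigma\in S$ with $c_1=1$ and $v_{\rho^{-1}M}(c_\sigma)=d(\rho,\rho\sigma)$ for all $\rho$. For any normalized cocycle $f_0$ with unit values, put
\[
f(\sigma,\tau)=c_\sigma\sigma(c_\tau)c_{\sigma\tau}^{-1}f_0(\sigma,\tau).
\]
The triangle inequality shows that $f$ takes values in $S$. Also $d_M(\sigma,\tau)=d(1,\sigma)+d(\sigma,\tau)-d(1,\tau)$. So $P(f)$ is isomorphic to the poset defined by $d$.

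In particular, let $Y$ be a finite poset on which $D$ acts with $r$ orbits, and choose a $D$-equivariant surjection $\sigma\mapsto y_\sigma$ from $G$ onto $Y$. Put $d(\sigma,\tau)=0$ if $y_\sigma\leq y_\tau$, and $d(\sigma,\tau)=1$ otherwise. Then $P(f)$ consists of copies $Y_a$ of $Y$, for $a\in\Z$, with each copy lying entirely below the next.

\begin{example}
Let $V$ split completely in $K$, so that (W) holds. If $Y$ is the lattice of subsets of a $j$-element set, where $j\geq1$, then $h(f)=j$. Indeed, the intervals inside one copy of $Y$ are spheres of dimension up to $j-2$, and all other intervals are empty or cones. So every positive integer occurs as $\wgld A_f$.

Next write $G=\{\sigma_1,\dots,\sigma_n\}$ and take $d(\sigma_i,\sigma_j)=\max(i-j,0)$. The map $(a,\sigma_i)\mapsto(a,a+i)$ identifies $P(f)$ with a sublattice of $\Z^2$. Each closed interval is a lattice with at most two atoms, so $h(f)\leq2$ by the crosscut theorem. On the other hand $\delta_M(\sigma_1,\sigma_n)=n-1$. Thus the exponent $|G|$ in Proposition~\ref{bounded} cannot be lowered.
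\end{example}

\begin{example}
This example shows how (W) acts. Let $k=\mathbb F_2(a)$, $F=k(t)$ and $V=k[t]_{(t)}$. Let $K=F(\alpha,\beta)$, where $\alpha^2+t\alpha=a$ and $\beta^2+\beta=t$. Then $r=2$. The decomposition and ramification groups are generated by the automorphism $\sigma$ which fixes $\beta$ and sends $\alpha$ to $\alpha+t$.

Let $f_0$ be inflated from the cocycle of $F(\alpha)/F$ with $f_0(\sigma,\sigma)=1+t$. For $f_0$ we have $(1+x_\sigma)^2=t$. So, at either maximal ideal, $S_M\oplus S_Mx_\sigma$ has principal radical generated by $1+x_\sigma$. It is hereditary, but its reduction modulo $M$ is not a field.

If $Y$ is a two-element chain, then the values of $f$ are square-free. But (W) fails, so $\wgld A_f=\infty$. Now let $Y$ consist of a least element and two further elements interchanged by $\sigma$. Then $h(f)=2$. One of the groups $Q_M$ is $\langle\sigma\rangle$ and the other is trivial, so (W) holds. Hence $\wgld A_f=2$, although the radical of $A_f$ is larger than its graded radical.
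\end{example}

\begin{example}
Theorem~\ref{twothm} does not extend to $r=3$. Let $k$ be any field, let $D$ be the alternating group of degree five, and let $G=D\times\Z/3$. Let $G$ permute the variables of $K=k(t_g\mid g\in G)$ regularly, and put $F=K^G$. Let $V$ be the restriction to $F$ of the valuation ring of the prime $\sum_{g\in D}t_g$ of $k[t_g\mid g\in G]$. Then $V$ is a DVR, unramified in $K$, with decomposition group $D$ and $r=3$.

Let $Y$ be the face poset of the six-vertex triangulation of the real projective plane. The group $D$ is transitive on its vertices, on its edges and on its triangles. For $y\in Y_0$ and $z\in Y_j$ with $j\geq1$, the interval $(y,z)$ is the join of $Y_{>y}$, of $j-1$ copies of $Y$, and of $Y_{<z}$. When $y$ is a vertex and $z$ is a triangle, the two outer factors are circles.

If the characteristic of $k$ is not two, then $Y$ is acyclic. The highest homology is then that of a join of two circles, in degree three, so $\wgld A_f=5$. In characteristic two, these joins have homology in arbitrarily high degrees, so $\wgld A_f=\infty$. Note also that no orbit $O_N$ is a chain, so condition (1) of Theorem~\ref{twothm} fails at every maximal ideal. A tiled order whose global dimension is finite or not according to the characteristic was given by Fujita and Oshima \cite{FO}.
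\end{example}

\begin{thebibliography}{99}

\bibitem{ARo} E. Aljadeff, S. Rosset, Global dimensions of crossed products, J. Pure Appl. Algebra 40 (1986) 103--113.

\bibitem{AR} M. Auslander, D. S. Rim, Ramification index and multiplicity, Illinois J. Math. 7 (1963) 566--581.

\bibitem{BGL} A. Braun, Y. Ginosar, A. Levy, Hereditary and maximal crossed product orders, Proc. Amer. Math. Soc. 135 (2007) 2733--2742.

\bibitem{C} C. Cibils, Cohomology of incidence algebras and simplicial complexes, J. Pure Appl. Algebra 56 (1989) 221--232.

\bibitem{E} O. Endler, Valuation Theory, Springer-Verlag, New York, 1972.

\bibitem{FO} H. Fujita, A. Oshima, A tiled order of finite global dimension with no neat primitive idempotent, Comm. Algebra 37 (2009) 575--593.

\bibitem{H} D. E. Haile, Crossed-product orders over discrete valuation rings, J. Algebra 105 (1987) 116--148.

\bibitem{HMW} D. E. Haile, P. J. Morandi, A. R. Wadsworth, B\'ezout orders and Henselization, J. Algebra 173 (1995) 394--423.

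\bibitem{Hd} M. Harada, Some criteria for hereditarity of crossed products, Osaka J. Math. 1 (1964) 69--80.

\bibitem{IZ} K. Igusa, D. Zacharia, On the cohomology of incidence algebras of partially ordered sets, Comm. Algebra 18 (1990) 873--887.

\bibitem{J} V. A. Jategaonkar, Global dimension of tiled orders over a discrete valuation ring, Trans. Amer. Math. Soc. 196 (1974) 313--330.

\bibitem{K3} J. S. Kauta, Crossed product orders over valuation rings, Bull. London Math. Soc. 33 (2001) 520--526.

\bibitem{K} J. S. Kauta, Weak crossed-product orders over valuation rings, J. Algebra 402 (2014) 319--350; arXiv:1406.7065.

\bibitem{L} H. Lenzing, Nilpotente Elemente in Ringen von endlicher globaler Dimension, Math. Z. 108 (1969) 313--324.

\bibitem{Ru} W. Rump, Discrete posets, cell complexes, and the global dimension of tiled orders, Comm. Algebra 24 (1996) 55--107.

\bibitem{W} S. Williamson, $\Pi$-principal hereditary orders, Nagoya Math. J. 32 (1968) 41--65.

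\bibitem{CW} C. J. Wilson, Hereditary crossed product orders over discrete valuation rings, J. Algebra 371 (2012) 329--349.

\bibitem{GW} G. V. Wilson, The Cartan map on categories of graded modules, J. Algebra 85 (1983) 390--398.

\end{thebibliography}

\end{document}
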